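\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sign}{sign}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Subspaces of L-embedded spaces]{The Daugavet property and Delta-points in subspaces of L-embedded spaces}
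\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a subspace of an L-embedded Banach space has the Daugavet property as soon as every slice of its unit ball has diameter 2. This covers all subspaces of $L_1(\mu)$-spaces and of preduals of von Neumann algebras, and the constant 2 cannot be lowered. More precisely, the infimum of the diameters of slices equals each of the Daugavet indices of thickness. In subspaces of $L_1(\mu)$ we characterize $\Delta$-points, Daugavet-points and relative Daugavet-points, and we show that the first two coincide with their super versions. Finally, for every $\eps>0$ we construct a subspace of $L_1[0,1]$ with the Radon--Nikod\'ym property and without relative Daugavet-points, in which the interior of the set of $\Delta$-points is $\eps$-dense in the unit sphere.
\end{abstract}
\maketitle

\section{Introduction}

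Daugavet- and $\Delta$-points were defined in \cite{AHLP} in order to examine the Daugavet property and its relatives one vector at a time. Recall that a Banach space $X$ has the \emph{Daugavet property} if $\norm{I+T}=1+\norm T$ for every rank-one operator $T$ on $X$. By \cite{KSSW}, this means that each unit vector $x$ is at distance almost 2 from some element of each slice of the unit ball. Asking this only for the slices that contain $x$ gives the \emph{diametral local diameter 2 property} (DLD2P), and asking it only for the supporting slices at $x$ gives \emph{property $(\mathfrak D)$}. All three imply the \emph{local diameter 2 property} (LD2P), which merely requires that slices have diameter 2. The last condition is much weaker than the others: $c_0$ satisfies it and has no $\Delta$-point.

Abrahamsen, Aliaga, Lima, Martiny, Perreau, Prochazka and Veeorg \cite{AAL} proved two contrasting theorems about subspaces of $L_1[0,1]$. The first says that for such spaces property $(\mathfrak D)$ implies the Daugavet property \cite[Theorem~4.12]{AAL}. The second shows that the pointwise notions still differ: some subspace of $L_1[0,1]$ contains a copy of $L_1[0,1]$ whose unit vectors are $\Delta$-points and are not relative Daugavet-points \cite[Theorem~4.16]{AAL}. The purpose of this note is to give sharp forms of both theorems.

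In Section~\ref{sec:global} we replace property $(\mathfrak D)$ by the LD2P, and $L_1[0,1]$ by an arbitrary L-embedded space. Our main result, Theorem~\ref{thm:main}, states that every subspace $X$ of an L-embedded space satisfies
\[
 \inf\{\diam S: S\text{ a slice of }B_X\}
 =1+\inf\{\norm{I+T}-\norm T: T\text{ of rank one}\}.
\]
In particular, \emph{$X$ has the Daugavet property if and only if it has the LD2P}. To our knowledge this is new already for subspaces of $L_1[0,1]$. The same number equals the infimum of the diameters of convex combinations of slices, as well as the three Daugavet indices of thickness of \cite{Rue,HLLNR}. It takes every value in $[0,2]$ on subspaces of $L_1[0,1]$.

The Daugavet property of L-embedded spaces themselves has been studied through the singular part of the bidual by Becerra Guerrero and Mart\'in \cite{BM}, by Rueda Zoca \cite{Rue} in the separable case, and by L\'opez-P\'erez and Rueda Zoca \cite{LR} in density $\omega_1$. For a general subspace $X$, the difficulty is that the L-projection need not map $X^{**}$ into $X$. We deal with this in Subsection~\ref{subsec:exposed}, where we show that a generic functional strongly exposes any given bounded convex set, up to a singular term. No separability is needed.

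In Subsection~\ref{subsec:char} we apply this to individual points of a subspace of $L_1(\mu)$. We characterize its $\Delta$-points, Daugavet-points and relative Daugavet-points. It turns out that $\Delta$-points are super $\Delta$-points, that Daugavet-points are super Daugavet-points, and that the latter form the unit sphere of a closed subspace. This answers the two questions at the end of \cite[Subsection~4.1]{AAL}.

Finally, in Subsection~\ref{subsec:example} we show how large the set of $\Delta$-points can be when there are no relative Daugavet-points. Given $\eps>0$, every subspace of $L_1[0,1]$ embeds isometrically into another one which has no relative Daugavet-point, and in which the interior of the set of $\Delta$-points is $\eps$-dense in the sphere (Theorem~\ref{thm:example}). If the first space has the Radon--Nikod\'ym property, then so does the second. Spaces without the Daugavet property that have weakly large sets of Daugavet-points were constructed in \cite{ALMT,CIL}. Here largeness refers to the norm topology.

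\section{Notation and preliminary results}

All Banach spaces are real. Unless stated otherwise, subspaces are closed and non-zero. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and $f(z)$ for the pairing of $f\in X^*$ with $z\in X^{**}$. A \emph{slice} of a non-empty bounded convex set $C$ is a set
\[
 S(C,h,\alpha):=\{x\in C: h(x)>\sup h(C)-\alpha\},
\]
where $h\in X^*$ and $\alpha>0$. We omit $C$ when $C=B_X$. The infimum of the diameters of the slices of $C$ is denoted by $d(C)$. For $x\in S_X$ we put $D(x):=\{x^*\in S_{X^*}:x^*(x)=1\}$.

For the Radon--Nikod\'ym property (RNP) we refer to \cite{Bou}. In a space with the RNP, every closed bounded convex set is the closed convex hull of its strongly exposed points.

The following notions come from \cite{AHLP}, \cite{MPR} and \cite{AAL}.

\begin{defn}
Let $x\in S_X$, and consider the condition $\sup_{y\in A}\norm{x-y}=2$. The point $x$ is
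\begin{enumerate}
\item a \emph{Daugavet-point} if the condition holds for every slice $A$ of $B_X$;
\item a \emph{$\Delta$-point} if it holds for every slice $A$ of $B_X$ that contains $x$;
\item a \emph{Daugavet-point relative to} $S(x^*,\alpha)$, where $x^*\in D(x)$, if it holds for every slice $A$ of $B_X$ contained in $S(x^*,\alpha)$.
\end{enumerate}
It is a \emph{relative Daugavet-point} if (iii) holds for some $x^*$ and $\alpha$. Using non-empty relatively weakly open sets instead of slices in (i) and (ii) defines \emph{super Daugavet-points} and \emph{super $\Delta$-points}.
\end{defn}

A Banach space $Y$ is \emph{L-embedded} if $Y^{**}=Y\oplus_1Y_s$ for some closed, possibly trivial, subspace $Y_s$. Examples are $L_1(\mu)$-spaces, preduals of von Neumann algebras and duals of M-embedded spaces \cite[Chapter~IV]{HWW}. From now on $Y$ is L-embedded, $P$ is the projection of $Y^{**}$ onto $Y$ along $Y_s$, and $Q:=I-P$. For a subspace $X$ of $Y$ we identify $X^{**}$ with $X^{\perp\perp}$ and put
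\[
 Z_X:=X^{\perp\perp}\cap Y_s .
\]

If $z$ belongs to the weak$^*$ closure in $Y^{**}$ of a bounded set $A\subset Y$, then weak$^*$ lower semicontinuity of the norm gives
\begin{equation}\label{eq:basic}
 \sup_{a\in A}\norm{a-y}\ge\norm{z-y}=\norm{Pz-y}+\norm{Qz}\qquad(y\in Y).
\end{equation}
If $z_i$ belongs to the weak$^*$ closure of $A_i$ for $i=1,\dots,n$, we can apply \eqref{eq:basic} to one variable at a time and obtain
\begin{equation}\label{eq:sum}
 \sup_{a_i\in A_i}\Big\|\sum_{i}a_i-y\Big\|\ge\Big\|\sum_iPz_i-y\Big\|+\sum_i\norm{Qz_i}.
\end{equation}

We need one more fact about $Y_s$. For preduals of von Neumann algebras it goes back to Akemann \cite{Ake}, and for weak$^*$ convergent sequences it follows from a theorem of Pfitzner \cite{Pfi}. The inductive use of local reflexivity below is modelled on Pfitzner's method.

\begin{lem}\label{lem:cluster}
Every weak$^*$ cluster point of a bounded sequence in $Y_s$ belongs to $Y_s$.
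\end{lem}

\begin{proof}
Let $z$ be a cluster point of $(s_n)_{n\ge1}\subset Y_s$. Subtracting $Qz$ from each term, we may assume that $z=y\in Y$, and we must show that $y=0$. Fix $\eps>0$ and put $s_0:=0$. We construct $f_n,g_n\in Y^*$ for $n\ge0$ such that
\[
 f_n(y)=\norm y,\qquad g_n(s_n)=\norm{s_n},\qquad \norm{f_n\pm g_k}<1+\eps\quad(0\le k\le n).
\]
Let $g_0:=0$ and let $f_0\in B_{Y^*}$ norm $y$.

Suppose that step $n$ is done. Note that $f_n,g_0,\dots,g_n$ all have norm less than $1+\eps$. Let $F:=f_n\circ P\in Y^{***}$, and choose $G\in B_{Y^{***}}$ vanishing on $Y$ with $G(s_{n+1})=\norm{s_{n+1}}$. The norm of an element of $Y^{***}$ is the larger of the norms of its restrictions to $Y$ and to $Y_s$. Hence $F\pm G$ and $F\pm g_k$, $k\le n$, have norm less than $1+\eps$. The principle of local reflexivity provides an operator
\[
 J:\spn\{F,G,g_0,\dots,g_n\}\to Y^*
\]
which fixes each $g_k$, preserves the values at $y$ and $s_{n+1}$, and has norm as close to 1 as we wish. We can thus take $f_{n+1}:=JF$ and $g_{n+1}:=JG$.

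Let $f$ be a weak$^*$ cluster point of $(f_n)$ in $Y^*$. Then $f(y)=\norm y$ and $\norm{f\pm g_k}\le1+\eps$ for all $k$. Evaluation at $s_k$ gives $|f(s_k)|\le\eps\norm{s_k}$. Since $y$ is a cluster point of $(s_k)$, we get $\norm y\le\eps\sup_k\norm{s_k}$. As $\eps$ was arbitrary, $y=0$.
\end{proof}

\section{Slices and the Daugavet property in subspaces of L-embedded spaces}\label{sec:global}

\subsection{L-exposed points}\label{subsec:exposed}

In this subsection we introduce a substitute for strongly exposed points, and we show that every bounded convex subset of $Y$ has many of them. Fix a non-empty convex set $C\subset B_Y$ and let $K$ be its weak$^*$ closure in $Y^{**}$. For $h\in Y^*$ and $V\subset Y^*$ put
\[
 \Phi(h):=\{z\in K:h(z)=\sup h(C)\},\qquad \Phi(V):=\bigcup_{h\in V}\Phi(h).
\]
Each $\Phi(h)$ is non-empty. If $h_n\to h$ in norm and $z_n\in\Phi(h_n)$, then all weak$^*$ cluster points of $(z_n)$ lie in $\Phi(h)$.

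\begin{defn}
A functional $h\in Y^*$ \emph{L-exposes} a point $z\in\Phi(h)$ if
\[
 \lim_{\alpha\to0}\ \sup_{x\in S(C,h,\alpha)}\norm{x-Pz}=\norm{Qz}.
\]
We then call $z$ an \emph{L-exposed point} of $C$.
\end{defn}

When $C$ is closed, the L-exposed points with $Qz=0$ are exactly its strongly exposed points. Every $z\in\Phi(h)$ lies in the weak$^*$ closure of each slice $S(C,h,\alpha)$. So if $h$ L-exposes $z$, then \eqref{eq:basic} and the triangle inequality give
\begin{equation}\label{eq:type}
 \lim_{\alpha\to0}\ \sup_{x\in S(C,h,\alpha)}\norm{x-y}=\norm{z-y}\quad(y\in Y),
 \qquad\text{and}\qquad d(C)\le2\norm{Qz}.
\end{equation}

In the rest of this subsection, \emph{open} means non-empty and norm open in $Y^*$. The first lemma is a standard monotonicity argument in the style of Kenderov, see \cite{Phe}.

\begin{lem}\label{lem:shrink}
Let $V$ be open.
\begin{enumerate}
\item Let $f\in Y^*$ and $c\in\R$. If $f(z)>c$ for some $z\in\Phi(V)$, then $f>c$ on $\Phi(W)$ for some open $W\subset V$.
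\item If finitely many weak$^*$ closed convex sets cover $\Phi(V)$, then one of them contains $\Phi(W)$ for some open $W\subset V$.
\item If $\Phi(V)\subset y+rB_{Y^{**}}$ with $y\in Y$, then every $h\in V$ satisfies
\[
 \lim_{\alpha\to0}\ \sup_{x\in S(C,h,\alpha)}\norm{x-y}\le r.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z\in\Phi(h)$ with $h\in V$, and take $t>0$ with $h+tf\in V$. If $e\in Y^*$ and $z'\in\Phi(h+tf+e)$, then $(tf+e)(z'-z)\ge0$. Thus $f(z')\ge f(z)-2\norm e/t$, and a small ball $W$ around $h+tf$ works.

(ii) If the first set does not contain $\Phi(V)$, then separation and (i) give an open $W\subset V$ such that $\Phi(W)$ misses that set. Now use induction on the number of sets.

(iii) Take $t>0$ with $h+tB_{Y^*}\subset V$. For $f\in B_{Y^*}$, $z\in\Phi(h+tf)$ and $x\in S(C,h,\alpha)$ we have $tf(x-z)\le h(z-x)<\alpha$. Hence $f(x-y)\le r+\alpha/t$, and so $\norm{x-y}\le r+\alpha/t$.
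\end{proof}

For an open set $V$, put $w(V):=\sup\{\norm{Qz}:z\in\Phi(V)\}$. A ball with center in $Y$ that contains $\Phi(V)$ must have radius at least $w(V)$. The key step is to show that locally this bound is almost attained.

\begin{prop}\label{prop:key}
For every open $V$ and every $\eps>0$, there are an open $W\subset V$, $y\in Y$ and $\theta\ge0$ such that
\begin{enumerate}
\item $\theta-\eps<\norm{z-y}\le\theta+\eps$ for every $z\in\Phi(W)$;
\item $w(U)>\theta-\eps$ for every open $U\subset W$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta:=\eps/13$. Some $g\in B_{Y^*}$ exceeds $\sup_{z\in\Phi(V)}\norm z-\delta$ at a point of $\Phi(V)$. By Lemma~\ref{lem:shrink}(i), we may shrink $V$ so that
\begin{equation}\label{eq:defect}
 q(z):=\norm z-g(z)<\delta\qquad(z\in\Phi(V)).
\end{equation}
On $Y^{**}$ the function $q$ is non-negative and weak$^*$ lower semicontinuous, and it satisfies $q(z)=q(Pz)+q(Qz)$. Shrinking $V$ again so that $w(V)$ is almost minimal, we may assume that $\theta:=w(V)$ satisfies $w(U)>\theta-\delta$ for all open $U\subset V$. Then (ii) holds for every open $W\subset V$.

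It suffices to find an open $W\subset V$ and $y\in Y$ with $\Phi(W)\subset y+(\theta+\eps)B_{Y^{**}}$. Indeed, some $z\in\Phi(W)$ has $\norm{z-y}\ge\norm{Qz}>\theta-\eps$, so one more application of Lemma~\ref{lem:shrink}(i) gives the lower bound in (i). Suppose that no such $W$ and $y$ exist.

Put $V_1:=V$. Given $V_n$, choose $h_n\in V_n$ and $z_n\in\Phi(h_n)$ with $\norm{Qz_n}>\theta-\delta$, and let $y_n:=Pz_n$. The weak$^*$ compact convex set
\[
 \conv\{y_1,\dots,y_n\}+(\theta+\eps/2)B_{Y^{**}}
\]
is covered by finitely many closed balls of radius $\theta+\eps$ with centers in $Y$. By Lemma~\ref{lem:shrink}(ii), it does not contain $\Phi(V_n)$. Separation and Lemma~\ref{lem:shrink}(i) yield $f_n\in S_{Y^*}$ and an open set $V_{n+1}$, with $\overline{V_{n+1}}\subset V_n$ and $\diam V_{n+1}<1/n$, such that
\[
 f_n(z)>f_n(y_i)+\theta+\eps/2\qquad(z\in\Phi(V_{n+1}),\ i\le n).
\]
Since $\norm{z_m-y_m}\le\theta$ for all $m$, it follows that
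\begin{equation}\label{eq:double}
 f_n(y_m)>f_n(y_i)+\eps/2\qquad(i\le n<m).
\end{equation}

Fix a free ultrafilter on $\N$, and let $v,s\in Y^{**}$ and $f\in B_{Y^*}$ be the weak$^*$ limits along it of $(y_n)$, $(Qz_n)$ and $(f_n)$. By Lemma~\ref{lem:cluster}, $s\in Y_s$. The sequence $(h_n)$ converges to some $h\in V$, and $v+s\in\Phi(h)$. Therefore
\begin{equation}\label{eq:upper}
 \norm{Qv+s}=\norm{Q(v+s)}\le\theta .
\end{equation}

Next we argue as in Grothendieck's double limit criterion. Taking the limit in $m$ in \eqref{eq:double} gives $f_n(Pv)+\norm{Qv}\ge f_n(y_i)+\eps/2$ for $i\le n$. Taking the limit in $n$ and then in $i$ gives
\[
 f(Pv)+\norm{Qv}\ge f(v)+\eps/2\ge f(Pv)-\norm{Qv}+\eps/2 .
\]
So $\norm{Qv}\ge\eps/4$.

By \eqref{eq:defect}, both $q(y_n)$ and $q(Qz_n)$ are less than $\delta$. The first bound gives $q(Qv)\le q(v)\le\delta$, and the second gives $g(s)\ge\theta-2\delta$. Consequently
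\[
 \norm{Qv+s}\ge g(Qv)+g(s)\ge\eps/4-\delta+\theta-2\delta>\theta,
\]
which contradicts \eqref{eq:upper}.
\end{proof}

\begin{thm}\label{thm:generic}
The functionals which L-expose a point of $K$ contain a dense $G_\delta$ subset of $Y^*$.
\end{thm}

\begin{proof}
Let $O_n$ be the union of all open sets $W$ that satisfy the conclusion of Proposition~\ref{prop:key} with $\eps=1/n$, for some $y$ and $\theta$. Each $O_n$ is open and dense. Let $h\in\bigcap_nO_n$, and choose corresponding $W_n\ni h$, $y_n$ and $\theta_n$.

Let $U_m$ be the intersection of $W_1,\dots,W_m$ with the open ball of radius $1/m$ around $h$. There is $z_m\in\Phi(U_m)$ with $\norm{Qz_m}>\theta_n-1/n$ for all $n\le m$. Then
\[
 \norm{Pz_m-y_n}=\norm{z_m-y_n}-\norm{Qz_m}<2/n\qquad(n\le m).
\]
Hence $(Pz_m)$ converges in norm to some $u\in Y$, and $\norm{u-y_n}\le2/n$ for all $n$.

Let $z\in\Phi(h)$ be a weak$^*$ cluster point of $(z_m)$. Then $z-u$ is a cluster point of $(Qz_m)$, so $Pz=u$ by Lemma~\ref{lem:cluster}. Since $z\in\Phi(W_n)$, we have $\norm{Qz}=\norm{z-u}>\theta_n-3/n$. Lemma~\ref{lem:shrink}(iii) now gives
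\[
 \lim_{\alpha\to0}\ \sup_{x\in S(C,h,\alpha)}\norm{x-u}\le\theta_n+3/n<\norm{Qz}+6/n
\]
for every $n$. The limit is at least $\norm{Qz}$ by \eqref{eq:basic}, so $h$ L-exposes $z$.
\end{proof}

\begin{cor}\label{cor:many}
For every $g\in Y^*$ and $\beta>0$, there is an L-exposed point $z$ of $C$ with $g(z)>\sup g(C)-\beta$. In particular, the weak$^*$ closure of every slice of $C$ contains an L-exposed point, and $K$ is the weak$^*$ closed convex hull of these points.
\end{cor}

\begin{proof}
Take a point that is L-exposed by some $h$ with $\norm{h-g}<\beta/2$.
\end{proof}

\subsection{The local diameter 2 property and the Daugavet property}

We now take $C=B_X$ for a subspace $X$ of $Y$, so that $K=B_{X^{**}}$. By the Hahn--Banach theorem, $X^*$ and $Y^*$ define the same slices of $B_X$. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $X$ be a subspace of an L-embedded space $Y$, and let $d:=d(B_X)$.
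\begin{enumerate}
\item Every convex combination $A$ of slices of $B_X$ satisfies
\[
 \diam A\ge d\qquad\text{and}\qquad\sup_{a\in A}\norm{a-y}\ge\norm y+d-1\quad(y\in Y).
\]
\item The infimum of $\norm{I+T}-\norm T$ over all rank-one operators $T$ on $X$ equals $d-1$.
\item The following assertions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X$ has the LD2P.
\item $X$ has the Daugavet property.
\item $B_{Z_X}$ is weak$^*$ dense in $B_{X^{**}}$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:type}, every L-exposed point $z$ of $B_X$ satisfies
\begin{equation}\label{eq:mass}
 \norm{Qz}\ge d/2\qquad\text{and}\qquad\norm{Pz}\le1-d/2.
\end{equation}

(i) Write $A=\sum_i\lambda_iS_i$, and choose an L-exposed point $z_i$ in the weak$^*$ closure of each slice $S_i$. By \eqref{eq:sum} and \eqref{eq:mass},
\[
 \sup_{a\in A}\norm{a-y}\ge\norm y-\sum_i\lambda_i\norm{Pz_i}+\sum_i\lambda_i\norm{Qz_i}\ge\norm y+d-1 .
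\]
Applying \eqref{eq:sum} to the sets $\lambda_iS_i$ and $-\lambda_iS_i$ together gives $\diam A\ge2\sum_i\lambda_i\norm{Qz_i}\ge d$.

(ii) Let $T=h\otimes x$ with $h\in S_{X^*}$, so that $\norm T=\norm x$. For $a\in S(h,\alpha)$ we have $\norm{a+Ta}\ge\norm{a+x}-\alpha\norm x$. Using (i) and letting $\alpha\to0$, we get $\norm{I+T}\ge\norm T+d-1$.

Conversely, let $S=S(h,\alpha)$ with $h\in S_{X^*}$ and $\alpha<1$. Choose $x\in S\cap S_X$, and put $t:=2/\alpha$ and $T:=-t\,h\otimes x$. If $a\in S$, then
\[
 \norm{a+Ta}\le\norm{a-x}+|1-th(a)|\le\diam S+t-1 .
\]
By symmetry the same bound holds on $-S$. Every other $a\in B_X$ has $|h(a)|\le1-\alpha$, and so $\norm{a+Ta}\le1+t(1-\alpha)=t-1$. Thus $\norm{I+T}-\norm T\le\diam S-1$.

(iii) By (ii), both (a) and (b) say that $d=2$. If $d=2$, then all L-exposed points lie in $B_{Z_X}$ by \eqref{eq:mass}, and Corollary~\ref{cor:many} gives (c). If (c) holds, then the weak$^*$ closure of any slice $S$ contains points $z\in Z_X$ of norm arbitrarily close to 1. By \eqref{eq:sum} we have $\diam S\ge2\norm z$, so (a) holds.
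\end{proof}

For $X=Y$, the implication (c)$\Rightarrow$(b) is in \cite{BM}, and its converse is in \cite{Rue,LR} when the density character is at most $\omega_1$.

\begin{rem}\label{rem:indices}
The Daugavet indices $\mathcal T^s(X)$, $\mathcal T(X)$ and $\mathcal T^{cc}(X)$ of \cite{Rue,HLLNR} are the infima of $\sup_{a\in A}\norm{a-x}$ over $x\in S_X$ and over, respectively, the slices $A$ of $B_X$, its non-empty relatively weakly open subsets, and the convex combinations of the latter. Each such set $A$ contains a convex combination of slices by Bourgain's lemma \cite[Lemma~II.1]{GGMS}, and each slice contains a unit vector. So Theorem~\ref{thm:main}(i) gives
\[
 \mathcal T^s(X)=\mathcal T(X)=\mathcal T^{cc}(X)=d(B_X).
\]
Moreover, in subspaces of L-embedded spaces, every property between the LD2P and the Daugavet property is equivalent to both. This includes the strong diameter 2 property, property $(\mathfrak D)$, the DLD2P, the relative Daugavet property of \cite{AAL}, and the condition that every slice contain a $\Delta$-point.
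\end{rem}

The constant 2 in the definition of the LD2P cannot be lowered in Theorem~\ref{thm:main}(iii).

\begin{example}
For $c>0$ let $X_c$ be $L_1[0,1]$ with the norm $\norm f_1+c\,|\int f|$. It embeds isometrically into $L_1[0,1]\oplus_1\R$, and hence into $L_1[0,1]$. We claim that
\[
 d(B_{X_c})=\frac2{1+c}.
\]
A unit vector $f$ in a given slice has $\norm f_1\ge1/(1+c)$. Let $(r_n)$ be the Rademacher functions. The vectors $(1\pm r_n)f$ converge weakly to $f$, their norms tend to 1, and they are at distance at least $2\norm f_1$ from each other. This gives the lower bound. On the other hand, the slice of depth $\alpha$ defined by the norm-one functional $f\mapsto(1+c)\int f$ consists of functions with
\[
 \frac{1-\alpha}{1+c}<\int f\le\frac1{1+c}\qquad\text{and}\qquad\norm f_1\le\frac1{1+c}+\alpha .
\]
Its diameter is therefore at most $2/(1+c)+3\alpha$.

Note also that $B_{X_c}$ has no extreme point. Indeed, $f$ is the midpoint of $(1\pm g)f$, where $|g|\le1$, $fg\ne0$ and $\int fg=\int|f|g=0$. In an L-embedded space this would already force the Daugavet property \cite[Corollary~2.3]{BM}, so subspaces do behave differently.
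\end{example}

Relative Daugavet-points in spaces with the RNP are characterized in \cite[Proposition~3.6]{AAL} by their distance to denting points. We close the section with an analogue for L-exposed points.

\begin{prop}\label{prop:distance}
Let $X$ be a subspace of $Y$, $x\in S_X$, $x^*\in D(x)$ and $\alpha>0$. Then $x$ is a Daugavet-point relative to $S:=S(x^*,\alpha)$ if and only if
\[
 \norm{x-Pz}=1+\norm{Pz}
\]
for every L-exposed point $z$ of $B_X$ with $x^*(z)>1-\alpha$.
\end{prop}

\begin{proof}
If $h$ L-exposes $z$, then $\norm z=1$. This is clear when $h|_X\ne0$, and otherwise $\norm{Qz}=\sup_{a\in B_X}\norm{a-Pz}\ge1$. So the displayed equality means that $\norm{x-z}=2$.

Assume that $x$ is a Daugavet-point relative to $S$, and let $h$ L-expose a point $z$ with $x^*(z)>1-\alpha$. For $t>0$ consider
\[
 \{a\in B_X:(h+tx^*)(a)>\sup h(B_X)+t(1-\alpha)\}.
\]
This set is non-empty because $z$ satisfies the inequality. So it is a slice, and it is contained in $S\cap S(h,t\alpha)$. Hence $\sup_{a\in S(h,t\alpha)}\norm{x-a}=2$ for all $t$, and \eqref{eq:type} gives $\norm{x-z}=2$.

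Conversely, let $A=\{a\in B_X:g(a)>c\}$ be a slice contained in $S$. Choose an L-exposed point $z$ with $g(z)>c$. By \eqref{eq:basic}, it suffices to show that $\norm{x-z}=2$. This is clear if $x^*(z)=-1$. Otherwise, for small $\lambda>0$, the point $z':=(1-\lambda)z-\lambda x$ lies in the weak$^*$ closure of $A$. Then $x^*(z)>x^*(z')\ge1-\alpha$, and the hypothesis applies.
\end{proof}

\section{Diametral points in subspaces of \texorpdfstring{$L_1$}{L1}}

\subsection{Characterizations of \texorpdfstring{$\Delta$}{Delta}- and Daugavet-points}\label{subsec:char}

In this subsection $Y=L_1(\mu)$ for an arbitrary measure $\mu$, $X$ is a subspace of $Y$, and $x\in S_X$. We regard $\sigma:=\sign x$, with $\sign0=0$, as a norm-one functional on $Y$. For every $y\in Y$ we have
\begin{equation}\label{eq:overlap}
 \norm x+\norm y-\norm{x-y}=2\int\min\{|x|,(\sigma y)^+\}\,d\mu .
\end{equation}
In particular, $\norm{x-y}=1+\norm y$ if and only if $xy\le0$ almost everywhere.

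We start with $\Delta$-points. The implication (ii)$\Rightarrow$(iii) below develops the concentration argument of \cite[Proposition~4.10]{AAL}.

\begin{thm}\label{thm:delta}
The following assertions are equivalent.
\begin{enumerate}
\item $x$ is a super $\Delta$-point of $X$.
\item $x$ is a $\Delta$-point of $X$.
\item $x$ belongs to the weak$^*$ closure of $B_{Z_X}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). If (iii) fails, there are $f\in S_{X^*}$ and $c>0$ with $\sup f(B_{Z_X})<c<f(x)$. The slice $\{y\in B_X:f(y)+n\sigma(y)>c+n\}$ contains $x$. Hence it contains some $y_n$ with $\norm{x-y_n}>2-2^{-n}$. Note that $f(y_n)>c$ and $\sigma(y_n)>1-1/n$.

Let $A_n:=\{\sigma y_n>|x|\}$, which is a subset of $\{x\ne0\}$. By \eqref{eq:overlap},
\[
 \int_{A_n}|x|\,d\mu+\int_{A_n^c}(\sigma y_n)^+\,d\mu<2^{-n}.
\]
So the sets $E_k:=\bigcup_{n\ge k}A_n$ decrease to a null set, and the functionals $g_k:=\sigma\1_{E_k}$ satisfy $g_k(y_n)>1-1/n-2^{-n}$ for $n\ge k$.

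Let $z\in B_{X^{**}}$ be a weak$^*$ cluster point of $(y_n)$. Then $g_k(z)=1$ for all $k$, while $g_k(Pz)\to0$ by dominated convergence. Thus $\norm{Qz}=1$, and so $z\in B_{Z_X}$. This contradicts $f(z)\ge c$.

(iii)$\Rightarrow$(i). Let $O$ be a weak$^*$ open neighborhood of $x$ in $X^{**}$, and let $\eps>0$. There is $z\in B_{Z_X}\cap O$ with $\sigma(z)>1-\eps$. It belongs to the weak$^*$ closure of $B_X\cap O$, so \eqref{eq:basic} gives $\sup_{y\in B_X\cap O}\norm{x-y}\ge1+\norm z>2-\eps$.
\end{proof}

The equivalence with (iii) does not extend to all L-embedded spaces, because a reflexive space can have a $\Delta$-point \cite[Theorem~3.1]{AAL2}.

\begin{thm}\label{thm:daugavet}
Let $x^*\in D(x)$ and $\alpha>0$. Then $x$ is a Daugavet-point relative to $S(x^*,\alpha)$ if and only if $x\cdot Pz\le0$ almost everywhere for every L-exposed point $z$ of $B_X$ with $x^*(z)>1-\alpha$. Moreover, the following assertions are equivalent.
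\begin{enumerate}
\item $x$ is a super Daugavet-point of $X$.
\item $x$ is a Daugavet-point of $X$.
\item $x\cdot Pz=0$ almost everywhere for every L-exposed point $z$ of $B_X$.
\end{enumerate}
In particular, the Daugavet-points of $X$ form the unit sphere of a closed, possibly trivial, subspace.
\end{thm}

\begin{proof}
The first statement follows from Proposition~\ref{prop:distance} and \eqref{eq:overlap}. Applying it with $\alpha=3$ to both $z$ and $-z$ gives (ii)$\Rightarrow$(iii). The implication (i)$\Rightarrow$(ii) is trivial.

Assume (iii). The set $H:=\{z\in B_{X^{**}}:x\cdot Pz=0\}$ is convex, so it is weak$^*$ dense in $B_{X^{**}}$ by Corollary~\ref{cor:many}. Since $x\notin H$, the space $X$ is infinite dimensional. Let $O\subset X^{**}$ be a weak$^*$ open set that meets $B_X$, and let $\eps>0$. Then $O$ contains some $y\in S_X$. Take $y^*\in D(y)$ and $z\in H\cap O$ with $y^*(z)>1-\eps$. By \eqref{eq:basic},
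\[
 \sup_{a\in B_X\cap O}\norm{x-a}\ge\norm{x-Pz}+\norm{Qz}=1+\norm z>2-\eps .
\]
This proves (i). Finally, condition (iii) defines a closed linear subspace of $X$.
\end{proof}

Lipschitz-free spaces over subsets of $\R$-trees embed isometrically into $L_1$-spaces \cite[Theorem~4.2]{God}, and all their $\Delta$-points are Daugavet-points \cite[Theorem~4.6]{AAL}. By Theorem~\ref{thm:daugavet}, these points are super Daugavet-points. This was proved for convex series of molecules in \cite[Theorem~4.8]{AAL}, where the general case was left open.

The next consequence will be our obstruction to relative Daugavet-points.

\begin{cor}\label{cor:relative}
If $x$ is a relative Daugavet-point of $X$, then there are $h\in D(x)$ and $\beta_0\in(0,1/2]$ such that
\[
 h(z)>1-\beta\quad\Longrightarrow\quad\norm{Qz}>1-2\beta
\]
for all $\beta\in(0,\beta_0]$ and all L-exposed points $z$ of $B_X$. In particular, $S(h,\beta_0)$ contains no strongly exposed point of $B_X$, and $X$ fails the RNP.
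\end{cor}

\begin{proof}
Let $x$ be a Daugavet-point relative to $S(x^*,\alpha)$. Put $h:=(x^*+\sigma|_X)/2$ and $\beta_0:=\min\{\alpha,1\}/2$. If $h(z)>1-\beta$, then both $x^*(z)$ and $\sigma(z)$ exceed $1-2\beta$. Theorem~\ref{thm:daugavet} gives $\sigma(Pz)\le0$, and therefore $\sigma(Qz)>1-2\beta$.
\end{proof}

Relative Daugavet-points need not be Daugavet-points in this class of spaces.

\begin{example}
Let $X$ be $L_1[0,1]\times\R$ with the norm
\[
 \norm{(f,a)}:=\tfrac12\norm{f+a}_1+\tfrac12\norm{f-a}_1+|a|=\int\max\{|f|,|a|\}+|a| .
\]
It embeds isometrically into $L_1[0,1]$. Truncating $f$ at height $|a|$ shows that $B_X$ is the convex hull of $B_{L_1}\times\{0\}$ and of the points $\frac12(g,\pm1)$ with $|g|\le1$. Let $x:=(\1,0)$ and $x^*(f,a):=\int f$. Every slice contained in $S(x^*,1/2)$ meets $B_{L_1}\times\{0\}$. Since $L_1[0,1]$ has the Daugavet property, $x$ is a relative Daugavet-point. It is not a Daugavet-point, because it is at distance 1 from $\frac12(\1,1)$, which is strongly exposed by $(f,a)\mapsto\int f+2a$.
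\end{example}

\subsection{Open sets of \texorpdfstring{$\Delta$}{Delta}-points without relative Daugavet-points}\label{subsec:example}

By Remark~\ref{rem:indices}, a subspace of $L_1[0,1]$ whose $\Delta$-points are dense in the sphere, or even just meet every slice, has the Daugavet property. The goal of this subsection is to show that density cannot be relaxed to $\eps$-density, even if one only wants a single relative Daugavet-point.

\begin{thm}\label{thm:example}
Let $F$ be a subspace of $L_1[0,1]$ and let $0<\eps<1$. There is a subspace $X$ of $L_1[0,1]$ with the following properties.
\begin{enumerate}
\item There is a norm-one projection of $X$ onto an isometric copy of $F$ whose kernel has the RNP.
\item For every $x\in S_X$ there is $c\in S_X$ with $\norm{x-c}<\eps$ such that every $v\in S_X$ with $\norm{v-c}\le\eps/32$ is a super $\Delta$-point.
\item $X$ contains no relative Daugavet-point.
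\end{enumerate}
\end{thm}

If $F=\R$, then $X$ has the RNP. If $F=L_1[0,1]$, then all points of $S_F$ are super $\Delta$-points as well, so $X$ also has the properties listed in \cite[Theorem~4.16]{AAL}.

Following Bourgain and Rosenthal \cite{BR} and Kadets and Werner \cite{KW}, we produce $\Delta$-points by multiplying vectors with independent random variables. We use their basic lemma in the form given in \cite[Lemma~5.26]{BL} and \cite[Lemma~2.2]{KW}.

\begin{lem}\label{lem:BR}
For $0<\eta<1$ there are independent, identically distributed functions $\xi_j\ge0$ in $S_{L_1[0,1]}$ such that
\begin{enumerate}
\item $\norm{\xi_j-\1}\ge2-\eta$, and $\frac1N\sum_{j\le N}\xi_j\to\1$ in norm;
\item for every $\varphi$ in the unit ball of $\overline{\spn}\{\xi_j\}$, there is a constant $c$ such that $\{|\varphi-c|>\eta\}$ has measure at most $\eta$.
\end{enumerate}
\end{lem}

For $n\ge1$, apply this lemma with $\eta_n:=2^{-n-3}$. Let $\Xi_n$ be a finite set of the resulting functions whose average is within $\eta_n$ of $\1$, and put
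\[
 G_n:=\spn\{\xi-\1:\xi\in\Xi_n\}.
\]
The elements of $G_n$ have mean zero, and they lie in the closed span that appears in Lemma~\ref{lem:BR}(ii). Let $\Omega$ be a countable product of copies of $[0,1]$, with the product measure and coordinates $s,t_0,t_1,t_2,\dots$

\begin{lem}\label{lem:l1}
For all $a\in\R$ and $\varphi_n\in G_n$ we have
\[
 \Big\|a+\sum_{n=1}^N\varphi_n(t_n)\Big\|_{L_1(\Omega)}\ge\frac14\sum_{n=1}^N\norm{\varphi_n}.
\]
\end{lem}

\begin{proof}
Let $\varphi\in S_{G_n}$, take $c$ from Lemma~\ref{lem:BR}(ii), and put $\psi:=\varphi-c$. Since $|c|=|\int\psi|\le\norm\psi$, we have $\norm\psi\ge1/2$. Let $b\in\R$. On $\{|\psi|>\eta_n\}$ we use $|b+\psi|\ge|\psi|-|b|$, and elsewhere we use $|b+\psi|\ge|\psi|+|b|-2\eta_n$. This gives
\[
 \norm{b+\psi}\ge\norm\psi+(1-2\eta_n)|b|-2\eta_n\ge(1-4\eta_n)\big(|b|+\tfrac12\big).
\]
By homogeneity, every $\varphi\in G_n$ has a constant $c(\varphi)$ such that
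\[
 \norm{b+\varphi}\ge(1-4\eta_n)\big(|b+c(\varphi)|+\tfrac12\norm\varphi\big)\qquad(b\in\R).
\]
Integrate successively in $t_N,\dots,t_1$, and use $\prod_n(1-4\eta_n)\ge1/2$.
\end{proof}

We carry out the construction in $Y:=L_1(\Omega;\ell_1)$, which is isometric to $L_1[0,1]$. The coordinates of $x\in Y$ are denoted by $x^{(m)}\in L_1(\Omega)$, $m\ge0$, and $e_m$ is the constant function whose value is the $m$-th unit vector. We identify $f\in F$ with $f(s)e_0$. Let $(f_j)$ be dense in $S_F$, let $r_j$ be the Rademacher functions of the variable $t_0$, and put
\[
 R_0:=\overline{\spn}\{r_jf_j:j\ge1\},\qquad X_0:=F+R_0 .
\]
Let $E$ be the norm-one projection on $Y$ which keeps only the coordinate $x^{(0)}$ and integrates it in all the variables $t_n$, $n\ge0$. It fixes $F$ and vanishes on $R_0$, so $X_0$ is closed.

Put $\delta:=\eps/4$ and $\kappa:=\delta/8$. At step $n\ge1$ we choose $x_n\in S_{X_{n-1}}$, $y_n\in B_{X_{n-1}}$ and $m(n)\in\{1,\dots,n\}$, and we define
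\begin{gather*}
 c_n:=(1-\delta)x_n+\delta e_n,\qquad v_n:=c_{m(n)}+\kappa y_n,\\
 X_n:=X_{n-1}+\R e_n+\{\varphi(t_n)v_n:\varphi\in G_n\}.
\end{gather*}
By induction, the elements of $X_n$ depend only on $s,t_0,\dots,t_n$, and their coordinates of index greater than $n$ vanish. In particular $\norm{c_n}=1$, and none of $c_{m(n)}$, $y_n$, $v_n$ depends on $t_n$. Let $X$ be the closure of $\bigcup_nX_n$.

The choices are made as follows. Once $X_k$ is defined, fix dense sequences $(x_{k,j})_j$ in $S_{X_k}$ and $(y_{k,j})_j$ in $B_{X_k}$. Let $(k(n),j(n),m(n))$ run infinitely often through all triples of indices, with $k(n)<n$ and $m(n)\le n$. Take $x_n:=x_{k(n),j(n)}$ and $y_n:=y_{k(n),j(n)}$. Then $(x_n)$ is dense in $S_X$. Moreover, for every $m\ge1$, each point of $c_m+\kappa B_X$ is the limit of a subsequence of $(v_n)$.

\begin{lem}\label{lem:decomposition}
We have $E(X)=F$, and $R:=X\cap\ker E$ has the RNP. Moreover,
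\[
 \dist(x,X_0)\le\frac3\kappa\,p(x)\quad(x\in X),\qquad\text{where}\quad p(x):=\sum_{m\ge1}\|x^{(m)}\|.
\]
\end{lem}

\begin{proof}
Consider a finite sum
\[
 x=u+\sum_{n\ge1}\big(a_ne_n+\varphi_n(t_n)v_n\big),\qquad u\in X_0,\ a_n\in\R,\ \varphi_n\in G_n .
\]
Integration in $t_n$ annihilates $\varphi_n(t_n)v_n$. Hence $Ex=Eu\in F$. Also $\int x^{(m)}=a_m$ for $m\ge1$, so $\sum|a_m|\le p(x)$.

Let $x'$ be obtained from $x$ by replacing each $v_n$ with $c_{m(n)}$. Then $\norm{x-x'}\le\kappa\sum\norm{\varphi_n}$. For $m\ge1$, the $m$-th coordinate of $x'$ is
\[
 a_m+\delta\sum_{m(n)=m}\varphi_n(t_n)+\sum_{m(n)\ne m}\varphi_n(t_n)\,c_{m(n)}^{(m)} .
\]
Integrating in all the variables $t_n$ with $m(n)\ne m$ removes the last sum and does not increase the norm. So Lemma~\ref{lem:l1} gives $p(x')\ge\frac\delta4\sum\norm{\varphi_n}$, and therefore $p(x)\ge\kappa\sum\norm{\varphi_n}$. Since $\norm{v_n}\le2$, we obtain
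\[
 \norm{x-u}\le\sum_n\big(|a_n|+2\norm{\varphi_n}\big)\le\frac3\kappa\,p(x)\le\frac3\kappa\norm x .
\]
By density, this proves the distance estimate. It also shows that $X=X_0\oplus R_1$, where $R_1\subset\ker E$ is isomorphic to the $\ell_1$-sum of the finite dimensional spaces $\R\oplus_1G_n$. Thus $R=R_0\oplus R_1$, and $R_1$ has the RNP.

The sequence $(r_jf_j)$ is 1-unconditional. It is boundedly complete because $L_1[0,1]$ does not contain $c_0$. So $R_0$ is isomorphic to a separable dual space, and it has the RNP too.
\end{proof}

\begin{lem}\label{lem:strongly}
Every slice of $B_X$ that meets $B_F$ contains a strongly exposed point of $B_X$.
\end{lem}

\begin{proof}
Such a slice contains some $f_j$, and hence it contains $u:=(1+\tau r_j)f_j$ for one of the signs $\tau=\pm1$. We show that $u$ is strongly exposed by
\[
 h(x):=\int_{\{r_j=\tau\}}x^{(0)}\sign f_j(s).
\]
Clearly $h(u)=\norm u=\norm h=1$. Let $w_k\in B_X$ satisfy $h(w_k)\to1$. Then $p(w_k)\to0$ and $\int_{\{r_j=-\tau\}}|w_k^{(0)}|\to0$. By Lemma~\ref{lem:decomposition}, there are $w_k'\in X_0$ with $\norm{w_k-w_k'}\to0$.

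Write $w_k'=b_ku+g_k$, where $b_k\in\R$ and $g_k$ is in the closed span of $F$ and the vectors $r_if_i$, $i\ne j$. The function $g_k$ is independent of $r_j$, and it agrees with $w_k'$ on $\{r_j=-\tau\}$. Therefore
\[
 \norm{g_k}=2\norm{\1_{\{r_j=-\tau\}}w_k'}\to0 .
\]
Applying $h$ gives $b_k\to1$, and so $w_k\to u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Assertion (i) is contained in Lemma~\ref{lem:decomposition}.

(ii) Given $x\in S_X$, choose $m$ with $\norm{x-x_m}<\delta$. Then $\norm{x-c_m}<3\delta<\eps$. Let $v\in S_X$ satisfy $\norm{v-c_m}\le\kappa=\eps/32$. Along a subsequence we have $u_n:=v_n/\norm{v_n}\to v$. Since $u_n$ does not depend on $t_n$, the vectors $\xi(t_n)u_n$, $\xi\in\Xi_n$, belong to $S_X$ and are at distance at least $2-\eta_n$ from $u_n$. Their average is within $\eta_n$ of $u_n$.

For large $n$ in the subsequence, a given slice containing $v$ contains this average, and hence one of the vectors $\xi(t_n)u_n$. So $v$ is a $\Delta$-point. By Theorem~\ref{thm:delta}, it is a super $\Delta$-point.

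(iii) Suppose that $X$ has a relative Daugavet-point, and take $h$ and $\beta_0$ from Corollary~\ref{cor:relative}. Fix $\beta\in(0,\beta_0]$. The space $\R\oplus_\infty R$ has the RNP, so the closure of
\[
 \{(h(y),\,y-Ey):y\in B_X\}
\]
has a strongly exposed point $(a,\rho)$ with $a>1-\beta/2$. Pulling back a small slice around this point, we obtain a slice $A$ of $B_X$ such that
\[
 h(y)>a-\beta/2\qquad\text{and}\qquad\norm{y-Ey-\rho}<\beta\qquad(y\in A).
\]
In particular, $\norm{y-\rho}\le1+\beta$ for $y\in A$.

Let $z$ be an L-exposed point of $B_X$ in the weak$^*$ closure of $A$. Then $h(z)>1-\beta$, so $\norm{Qz}>1-2\beta$ and $\norm{Pz}<2\beta$. By \eqref{eq:basic},
\[
 1+\beta\ge\norm{Pz-\rho}+\norm{Qz}\ge\norm\rho+1-4\beta .
\]
Thus $\norm\rho\le5\beta$. For $y\in A$ we get $\norm{y-Ey}<6\beta$, and so $h(Ey)>1-7\beta$.

Since $\beta$ was arbitrary, $\sup h(B_F)=1$. By Lemma~\ref{lem:strongly}, the slice $S(h,\beta_0)$ contains a strongly exposed point of $B_X$. This contradicts Corollary~\ref{cor:relative}.
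\end{proof}

\end{document}
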